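\documentclass[12pt, onecolumn]{IEEEtran}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CI}{\mathcal{C}_{\mathrm{I}}}
\newcommand{\CO}{\mathcal{C}_{\mathrm{O}}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\co}{\overline{\mathrm{co}}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}

\begin{document}

\title{Capacity of Symmetric Two-Way Channels:\\ A Proof by Time Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng, Song, Alajaji, and Linder proved that Shannon's inner and outer bounds for a discrete memoryless two-way channel (TWC) coincide when the one-way channels in one direction share an optimal input distribution and those in the other direction share their mutual information function.
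We give a simpler proof, which consists of one three-step display.
It reads the input of one user as a time-sharing variable.
Concavity of mutual information, the key step of the earlier proof, is not needed, and no other information inequality takes its place.
The same display also yields the other two-user memoryless tightness theorems of those authors, the capacity region of Shannon's push-to-talk channel, and a known capacity approximation with one error term halved.
\end{abstract}

\begin{IEEEkeywords}
Network information theory, two-way channels, capacity region, inner and outer bounds, channel symmetry, time sharing.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
In a two-way channel (TWC) \cite{Shannon}, two users talk and listen at once, and each may choose its next input in the light of what it has heard.
No single-letter formula for the capacity region is known in general.
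It is therefore useful to recognize channels on which such adaptation brings no gain.
The main theorem of Weng, Song, Alajaji, and Linder \cite[Theorem~1]{WSAL} identifies a broad class of them.
This paper proves that theorem, with the same hypotheses and the same capacity formula, using only the definitions of the two bounds involved.

\subsection{Capacity Bounds for TWCs}
Shannon \cite{Shannon} bounded the capacity region from inside using independent inputs, and from outside using arbitrarily correlated inputs.
Adaptive codes can beat the inner bound \cite{Dueck}, \cite{Han}, and the outer bound can be lowered by limiting the dependence between the inputs \cite{ZBS}, \cite{HW}.
When Shannon's two bounds agree, these refinements are unnecessary and non-adaptive coding is optimal.

\subsection{Related Work}
Sufficient conditions for agreement were given by Shannon \cite{Shannon}, in terms of permutations of the transition matrix, and by Chaaban, Varshney, and Alouini \cite{CVA}, in terms of conditional entropies.
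The theorem considered here appeared in \cite{WSALconf} and \cite{WSAL}, and an approximate version is in \cite[Lemma~1]{WAL20}.
We take from these papers the description of a TWC by two families of one-way channels, and the bound on the forward rate by the average of their capacities.
The proofs in \cite{WSALconf}, \cite{WSAL}, and \cite{WAL20} are the simplest that we know of, and they share one plan.
A correlated input is replaced by a \emph{single} product input, and the two directions are compared separately, the reverse one by Jensen's inequality for mutual information.

Time sharing is a standard device \cite{EGK}.
Hekstra and Willems \cite{HW} proved tightness for certain single-output TWCs by showing that the auxiliary variable of their outer bound acts as a time-sharing variable.
Closest to our method is the work of Weng, Alajaji, and Linder on push-to-talk channels \cite{WAL19}.
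They dominate each point of the outer bound by a convex combination of four explicit rate pairs, and they present this as complementary to the plan above.
Our observation is that the theorem of \cite{WSAL} also follows from a convex combination, whose weights are simply the input probabilities of user~1.

\subsection{A Motivational Example and Proposed Approach}
Take binary inputs and let $Y_1=X_2$ and $Y_2=X_1X_2$.
If $X_1$ is uniform and independent of $X_2$, and $\Pr(X_2=1)=q$, then Shannon's rate pair is $(q,H_{\mathrm b}(q))$, where $H_{\mathrm b}$ is the binary entropy function.
Now let the inputs be correlated, with $q_{x_1}=\Pr(X_2=1|X_1=x_1)$.
The rate pair is then at most
\[
\big(\Pr(X_2=1),\,H(X_2|X_1)\big)=\sum_{x_1}P_{X_1}(x_1)\,\big(q_{x_1},\,H_{\mathrm b}(q_{x_1})\big).
\]
This point lies on a chord of the curve $q\mapsto(q,H_{\mathrm b}(q))$.
The earlier proof uses concavity to lift it from the chord to the curve.
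But the inner bound is convex by definition, so it already contains the chord.
The general case works in the same way.

\subsection{Summary of Contributions}
\noindent$\bullet$ \textbf{The main proof:}
Theorem~\ref{thm:main} is \cite[Theorem~1]{WSAL} together with its capacity formula.
The earlier proof is itself short.
Ours replaces its two chains of inequalities by one chain with a single inequality, namely that a function does not exceed its maximum, and it removes the appeal to concavity.

\noindent$\bullet$ \textbf{By-products:}
The first two steps of that chain hold for every TWC (Theorem~\ref{thm:general}).
They give \cite[Theorems~2--4]{WSAL}, the capacity region of Shannon's push-to-talk channel, and \cite[Lemma~1]{WAL20} with a smaller error term.
None of this is needed for Theorem~\ref{thm:main}.

The separate results of \cite{WSAL} on channels with memory and on three-user networks are not treated here.
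Section~\ref{sec:p2p} contains the definitions, proofs, and comparisons, and Section~\ref{sec:conclusion} concludes.

\section{Point-to-Point Memoryless TWCs}\label{sec:p2p}

\subsection{Channel Model}
User $j\in\{1,2\}$ has a finite input alphabet $\mathcal{X}_j$ and a finite output alphabet $\mathcal{Y}_j$.
The channel is memoryless with transition probability $P_{Y_1,Y_2|X_1,X_2}$.
The users hold independent uniform messages of rates $R_1$ and $R_2$.
Each input is a function of the sender's message and past outputs, and each user decodes from its own message and all its outputs.
The capacity region $\mathcal{C}$ is the closed convex hull of the rate pairs achievable with vanishing error probability.

Fixing one of the inputs leaves a one-way channel.
We write
\[
W_{x_2}=P_{Y_2|X_1,X_2=x_2}\qquad\text{and}\qquad V_{x_1}=P_{Y_1|X_1=x_1,X_2}
\]
for the forward and reverse channels.
Let $\MI(P,W)$ be the mutual information across a one-way channel $W$ with input distribution $P$, and let
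\[
c(x_2)=\max_{P}\MI(P,W_{x_2})
\]
be the capacity of $W_{x_2}$.
Throughout, $P$ and $Q$ denote distributions on $\mathcal{X}_1$ and $\mathcal{X}_2$, and $P\cdot Q$ is their product.
Vectors are compared coordinatewise, terms of probability zero are omitted from averages, and logarithms are binary.

\subsection{Prior Results for Memoryless TWCs}
To an input distribution $P_{X_1,X_2}$ associate the rate pair $\rr(P_{X_1,X_2})=\big(I(X_1;Y_2|X_2),I(X_2;Y_1|X_1)\big)$.
By the definition of conditional mutual information,
\begin{equation}\label{eq:r}
\rr(P_{X_1,X_2})=\Big(\sum_{x_2}P_{X_2}(x_2)\,\MI(P_{X_1|X_2=x_2},W_{x_2}),\
\sum_{x_1}P_{X_1}(x_1)\,\MI(P_{X_2|X_1=x_1},V_{x_1})\Big).
\end{equation}
Let $[\mathbf{0},\mathbf{v}]$ denote the rectangle $\{\mathbf{R}:\mathbf{0}\le\mathbf{R}\le\mathbf{v}\}$ and let $\co$ denote the closed convex hull.
Shannon's regions are
\[
\CI=\co\bigcup_{P,\,Q}\,[\mathbf{0},\rr(P\cdot Q)]
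\qquad\text{and}\qquad
\CO=\co\bigcup_{P_{X_1,X_2}}[\mathbf{0},\rr(P_{X_1,X_2})].
\]
Any such hull of rectangles contains $[\mathbf{0},\mathbf{v}]$ whenever it contains $\mathbf{v}$, since shrinking a coordinate by a factor in $[0,1]$ maps each rectangle, and hence the hull, into itself.

\begin{proposition}[Shannon \cite{Shannon}]\label{prop:shannon}
Every memoryless TWC satisfies $\CI\subseteq\mathcal{C}\subseteq\CO$.
\end{proposition}

As in \cite{WSAL}, this coding theorem serves only to identify $\mathcal{C}$ after $\CI=\CO$ has been proved.

\subsection{Conditions for the Tightness of Shannon's Bounds}

\begin{theorem}[{\cite[Theorem~1]{WSAL}}]\label{thm:main}
Suppose that
\begin{itemize}
\item[(i)] some distribution $P^*$ satisfies $\MI(P^*,W_{x_2})=c(x_2)$ for every $x_2\in\mathcal{X}_2$;
\item[(ii)] for each $Q$, the value $\MI(Q,V_{x_1})$ is the same for all $x_1\in\mathcal{X}_1$.
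\end{itemize}
Then $\CI=\CO$, and the capacity region equals
\begin{equation}\label{eq:cap}
\mathcal{C}^*=\co\bigcup_{Q}\,[\mathbf{0},\rr(P^*\cdot Q)].
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take any $P_{X_1,X_2}$ and put $Q_{x_1}=P_{X_2|X_1=x_1}$. Then
\begin{align}
\rr(P_{X_1,X_2})
&\le\big(\mathbb{E}[c(X_2)],\ I(X_2;Y_1|X_1)\big)\label{eq:one}\\
&=\sum_{x_1}P_{X_1}(x_1)\,\Big(\sum_{x_2}Q_{x_1}(x_2)\,c(x_2),\ \MI(Q_{x_1},V_{x_1})\Big)\label{eq:two}\\
&=\sum_{x_1}P_{X_1}(x_1)\,\rr(P^*\cdot Q_{x_1}).\label{eq:three}
\end{align}
Here \eqref{eq:one} is the definition of $c$, and \eqref{eq:two} is conditioning on $X_1$.
For \eqref{eq:three}, evaluate \eqref{eq:r} at $P^*\cdot Q_{x_1}$: the first coordinate is $\sum_{x_2}Q_{x_1}(x_2)c(x_2)$ by (i), and the second is $\MI(Q_{x_1},V_{x_1})$ by (ii).
The last line is a convex combination of points of $\mathcal{C}^*$.
Hence $\CO\subseteq\mathcal{C}^*\subseteq\CI\subseteq\CO$, and Proposition~\ref{prop:shannon} gives $\mathcal{C}=\mathcal{C}^*$.
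\end{IEEEproof}

\begin{remark}
The proof describes a transmission scheme.
User~1 always draws its codeword symbols from $P^*$, and user~2 draws from $Q_{x_1}$ during an agreed fraction $P_{X_1}(x_1)$ of the time.
The maximizer $P^*$ need not be unique or have full support.
\end{remark}

Steps \eqref{eq:one} and \eqref{eq:two} use neither hypothesis.
Writing
\[
\sv(x_1,Q)=\Big(\sum_{x_2}Q(x_2)\,c(x_2),\ \MI(Q,V_{x_1})\Big),
\]
we have therefore also proved the following.

\begin{theorem}\label{thm:general}
Every memoryless TWC satisfies
\[
\CO\subseteq\co\bigcup_{x_1,\,Q}\,[\mathbf{0},\sv(x_1,Q)].
\]
In particular, $\CI=\CO$ whenever all the pairs $\sv(x_1,Q)$ lie in $\CI$.
\end{theorem}

\subsection{An Example Requiring Time Sharing}
The criterion of Theorem~\ref{thm:general} applies even when no single product input dominates a given correlated one.

\begin{example}[Shannon's Push-to-Talk Channel \cite{Shannon}]\label{ex:ptt}
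The inputs lie in $\{0,1,2\}$, where $0$ means ``listen,'' and the outputs are binary.
If $X_2=0$ and $X_1\neq0$, then $Y_2=X_1-1$; otherwise $Y_2$ is a fair bit.
The output $Y_1$ is defined symmetrically.

Here $c(0)=1$ and $c(1)=c(2)=0$.
Also $\MI(Q,V_1)=\MI(Q,V_2)=0$, while $\MI(Q,V_0)\le1-Q(0)$, because the output of $V_0$ has entropy at most $1$ and conditional entropy $Q(0)$.
Thus
\[
\sv(x_1,Q)\le Q(0)\,(1,0)+(1-Q(0))\,(0,1).
\]
The pairs $(1,0)$ and $(0,1)$ are attained by product inputs in which one user always listens.
By Theorem~\ref{thm:general}, $\CI=\CO$ is the triangle with vertices $(0,0)$, $(1,0)$, and $(0,1)$.
This region is classical.
As noted in \cite{WAL19}, no product input attains its point $(\frac12,\frac12)$, so the plan of \cite{WSAL} does not reach it.
\end{example}

\subsection{Comparison with Prior Results}
The proof in \cite{WSAL} passes through the inequality $\rr(P_{X_1,X_2})\le\rr(P^*\cdot P_{X_2})$.
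This is sharper than \eqref{eq:one}--\eqref{eq:three}, and it follows from them by applying the concavity of $Q\mapsto\rr(P^*\cdot Q)$.
Neither the equality of the bounds nor formula \eqref{eq:cap} requires it.
Indeed, our proof of $\CI=\CO$ remains valid when the functions $\MI(\cdot,W_{x_2})$ and $\MI(\cdot,V_{x_1})$ in \eqref{eq:r} are replaced by arbitrary nonnegative functions satisfying (i) and (ii).

We next recover the remaining two-user memoryless tightness theorems of \cite{WSAL}.

\begin{corollary}[{\cite[Theorems~2--4]{WSAL}}]\label{cor:others}
Assume condition (i) of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] Suppose that all $W_{x_2}$ have the same capacity $C_1$, and that all $V_{x_1}$ have the same capacity $C_2$, attained by a common $Q^*$.
Then $\CI=\CO=[0,C_1]\times[0,C_2]$.
\item[(b)] Suppose that replacing any $P_{X_1,X_2}$ by $P^*\cdot P_{X_2}$ preserves $H(Y_1|X_1,X_2)$ and does not decrease $H(Y_1|X_1)$.
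Then $\CI=\CO=\mathcal{C}^*$.
\end{itemize}
\end{corollary}

\begin{IEEEproof}
In case (a), $\sv(x_1,Q)\le(C_1,C_2)=\rr(P^*\cdot Q^*)$.
In case (b), apply the hypothesis to the input with $X_1=x_1$ and $X_2\sim Q$.
Subtracting the two entropies shows that $\MI(Q,V_{x_1})$ is at most the second coordinate of $\rr(P^*\cdot Q)$.
With (i), this gives $\sv(x_1,Q)\le\rr(P^*\cdot Q)$.
In both cases Theorem~\ref{thm:general} completes the proof.
\end{IEEEproof}

Parts (a) and (b) are Theorems~3 and~4 of \cite{WSAL}.
Theorem~2 there assumes the invariance (ii) in both directions.
This is a special case of (a), since a maximizer for one state then serves for all states, with the same value.

Finally, we consider channels that satisfy (i) and (ii) only approximately.
Following \cite{WAL20}, let
\[
\alpha^*=\min_{P}\max_{x_2}\big(c(x_2)-\MI(P,W_{x_2})\big),\qquad
\beta^*=\max_{Q,\,x_1,\,x_1'}\big|\MI(Q,V_{x_1})-\MI(Q,V_{x_1'})\big|.
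\]

\begin{corollary}\label{cor:approx}
For every memoryless TWC and every $\mathbf{R}\in\CO$, there is an $\mathbf{R}'\in\CI$ with $\mathbf{R}\le\mathbf{R}'+(\alpha^*,\beta^*)$.
\end{corollary}

\begin{IEEEproof}
Let $P$ attain $\alpha^*$.
By \eqref{eq:r}, $\sv(x_1,Q)\le\rr(P\cdot Q)+(\alpha^*,\beta^*)$ for all $x_1$ and $Q$.
The set of vectors dominated by some point of $\CI+(\alpha^*,\beta^*)$ is closed and convex, because $\CI$ is compact and convex.
It contains every rectangle $[\mathbf{0},\sv(x_1,Q)]$, so it contains $\CO$ by Theorem~\ref{thm:general}.
\end{IEEEproof}

The bound in \cite[Lemma~1]{WAL20} has $2\beta^*$ in place of $\beta^*$.

\section{Conclusion}\label{sec:conclusion}
Under the two symmetry conditions of Weng, Song, Alajaji, and Linder, conditioning on the input of user~1 turns any correlated input into a time-sharing schedule of independent inputs that performs at least as well.
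This proves their theorem directly from the definitions, and the same step handles Shannon's push-to-talk channel and approximately symmetric channels.
It would be interesting to know whether the three-user results of \cite{WSAL} admit a similar reading.

\end{document}
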